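\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\csd}{\operatorname{c^*d}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\sib}{\operatorname{sib}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\lin}[1]{\langle #1\rangle}

\begin{document}
\title{Tight bounds for matrices of optimal tree-depth\\ and row-invariant integer programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a showed that the least dual tree-depth $d$ attainable from a matrix by row operations is the contraction$^*$-depth of its column matroid. They found an optimal matrix, and solved the associated integer programs, in time triple exponential in $d$.

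We determine the complexity of both tasks up to a factor polynomial in $d$ in the exponent. An optimal matrix can be found in time $2^{O(d^22^d)}$ times a polynomial, over any field and with no bound on the entries. Under the Exponential Time Hypothesis, $2^{o(2^d/d^2)}$ is impossible over every field, even for zero-one matrices. If the input entries are integers bounded by $\Delta$, then the output entries are integers with $O(2^d(d+\log\Delta))$ bits, which is optimal, and integer programs can be solved in time $(2\Delta)^{d^{O(1)}2^d}$ times a polynomial.
\end{abstract}

\section{Introduction}

Many tractable classes of integer programs are defined by a recursive block structure of the constraint matrix, which can be measured by its dual tree-depth. Programs with dual tree-depth $d$ and entries bounded by $\Delta$ are solvable in time $(2\Delta)^{d^{O(1)}2^d}$ times a polynomial~\cite{KLO,EHKKLO}. Under the Exponential Time Hypothesis (ETH), the dependence on $d$ cannot be reduced to $2^{o(2^d)}$ even for bounded entries~\cite{HKKLL}; also see~\cite{KPW}.

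Row operations can destroy this structure without changing the program. Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{CCKKP} proved that the least dual tree-depth in a row-equivalence class is a matroid parameter introduced by Kardo\v s et al.~\cite{KKLM}. It is called branch-depth in these two papers and is now known as \emph{contraction$^*$-depth}. The main algorithm of~\cite{CCKKP} finds an optimal row-equivalent matrix. It is parameterized by the depth and the size of the entries, and its running time is triple exponential in the depth, as is that of the resulting algorithm for integer programming. Over the $q$-element field, the dependence obtained in~\cite{CCKKP} is $q^{2^{O(d)}}$.

Bria\'nski et al.~\cite{BKKPS} later replaced the size of the input entries as a parameter by the size of the entries of a sought matrix, and proved that computing contraction$^*$-depth is $\mathsf{NP}$-hard. Gajarsk\'y, Pek\'arkov\'a and Pilipczuk~\cite{GPP} bounded the size of obstructions over each finite field. Recursive descriptions of the parameter for abstract matroids appear in~\cite{BKL,BHJP}. For the related notion of branch-width, Korhonen and Oum~\cite{KO} gave an oracle algorithm with parameter dependence $2^{O(k^2)}$, and the tree-depth of a graph can be computed with dependence $2^{O(d^2)}$~\cite{RRSS}.

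We show that contraction$^*$-depth behaves differently from these two parameters. Our results are the following.
\begin{itemize}
\item The optimal parameter dependence for computing contraction$^*$-depth, and for finding an optimal matrix, is $2^{2^{d\pm O(\log d)}}$ under ETH. The upper bound holds for all matroids and the lower bound over every field (Theorems~\ref{thm:matroid}--\ref{thm:hard}).
\item The worst-case size of the entries of an optimal matrix is determined up to a constant factor in their bit length (Theorems~\ref{thm:matrix} and~\ref{thm:entries}).
\item A block structure hidden by row operations is as useful for integer programming as a visible one, up to a factor $d^{O(1)}$ in the exponent (Theorem~\ref{thm:graver} and Corollary~\ref{cor:ip}).
\end{itemize}
We do not determine the exact powers of $d$ in the exponents of the running times.

\subsection{Statement of results}

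We write $\csd(M)$ for the contraction$^*$-depth of a matroid $M$, and $\csd(A)$ for that of the column matroid of a matrix $A$. The \emph{entry complexity} $\ec(A)$ of a rational matrix is the largest bit length of an entry written in lowest terms. The remaining definitions are in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:matroid}
Given an integer $d$ and an independence oracle for an $n$-element matroid $M$, one can in time $2^{O(d^22^d)}n^{O(1)}$ either conclude that $\csd(M)>d$ or find a depth-decomposition of $M$ of depth $\csd(M)$.
\end{theorem}

The next theorem strengthens~\cite[Theorem 3]{CCKKP}.

\begin{theorem}\label{thm:matrix}
Given an integer $d$ and a non-zero $m\times n$ matrix $A$ over any field, one can with $2^{O(d^22^d)}\poly(m,n)$ operations either conclude that $\csd(A)>d$ or find a row-equivalent matrix $A'$ with dual tree-depth $\csd(A)$. Every non-zero entry of $A'$ is, up to sign, a subdeterminant of $A$ of order at most $2^d$.

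If $A$ is an integer matrix, then the running time is $2^{O(d^22^d)}\poly(m,n,\ec(A))$, and $A'$ is an integer matrix with entry complexity $O(2^d(d+\ec(A)))$.
\end{theorem}

Neither the running time nor the entry complexity can be improved substantially.

\begin{theorem}\label{thm:hard}
Let $\FF$ be any field. Deciding whether $\csd(A)\le d$ for a zero-one matrix $A$ over $\FF$ with $n$ columns and at most $n$ rows is $\mathsf{NP}$-hard even when $d=O(\log n)$. Unless ETH fails, it cannot be done in time $2^{o(2^d/d^2)}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:entries}
For every sufficiently large $d$ and every integer $\Delta\ge1$, there is an integer matrix $A$ with $\|A\|_\infty\le\Delta$ and $\csd(A)=d$ such that every row-equivalent rational matrix with dual tree-depth $d$ has entry complexity $\Omega(2^d(d+\log\Delta))$.
\end{theorem}

We now turn to integer programs
\begin{equation}\label{IP}
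\min\{f(x)\mid Ax=b,\ l\le x\le u,\ x\in\ZZ^n\},
\end{equation}
where $A$, $b$, $l$ and $u$ are integral, the bounds are finite, and $f:\ZZ^n\to\ZZ$ is a separable convex function whose summands are given by an oracle. Let $g_1(A)$ be the largest $\ell_1$-norm of an element of the Graver basis of $A$. Applying the known bounds on $g_1$ to the matrix $A'$ of Theorem~\ref{thm:matrix} would give an exponent of order $4^d$, because the entries of $A'$ already have $2^d$ bits. The following theorem avoids this loss.

\begin{theorem}\label{thm:graver}
If $A$ is a non-zero integer matrix with $\|A\|_\infty\le\Delta$ and $\csd(A)\le d$, then $g_1(A)\le(2\Delta)^{O(d^62^d)}$.
\end{theorem}

\begin{corollary}\label{cor:ip}
If $A$ is as in Theorem~\ref{thm:graver}, then \eqref{IP} can be solved in time $(2\Delta)^{O(d^72^d)}$ times a polynomial in the bit length of $A,b,l,u$ and of the values of the summands of $f$ within the bounds.
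\end{corollary}

The equations $x_{j+1}=\Delta x_j$ in $2^d$ variables show that $g_1(A)$ can exceed $\Delta^{2^d-1}$. Since $\csd(A)$ is at most the dual tree-depth of $A$, the lower bound of~\cite{HKKLL} applies to Corollary~\ref{cor:ip}. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|ccc|}
\hline
 & Chan et al.~\cite{CCKKP} & This paper & Lower bound\\
\hline
Finding $A'$ & $2^{e2^{2^{2d+2}+O(d)}}$ & $2^{O(d^22^d)}$ & no $2^{o(2^d/d^2)}$\\
$\ec(A')$ & $O(d^24^de)$ & $O(2^d(d+e))$ & $\Omega(2^d(d+e))$\\
Solving \eqref{IP} & $2^{O(ed^32^{ed^24^d+3d})}$ & $2^{O(ed^72^d)}$ & no $2^{o(2^d)}$~\cite{HKKLL}\\
\hline
\end{tabular}
\end{center}
\caption{Dependence on $d=\csd(A)$ and $e=\ec(A)$. The lower bounds on running times assume ETH.}\label{tab}
\end{table}

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:hier}, we express contraction$^*$-depth through repeated bipartitions of the ground set; all later proofs use this description. Theorem~\ref{thm:matroid} is proved in Section~\ref{sec:alg}, Theorems~\ref{thm:matrix} and~\ref{thm:entries} in Section~\ref{sec:matrix}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:ip} treats Graver bases and integer programming.

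\section{Notation}\label{sec:notation}

Logarithms are binary. The \emph{depth} of a vertex in a rooted tree is its distance from the root, and the depth of the tree is the largest depth of a vertex. The \emph{tree-depth} of a graph is the least $d$ for which its vertices can be arranged in a rooted forest, with at most $d$ vertices on each root-to-leaf path, so that any two adjacent vertices lie on a common such path. The \emph{dual tree-depth} of a matrix is the tree-depth of the graph on its rows in which two rows are adjacent if some column is non-zero in both.

Our matroid terminology follows~\cite{Oxl}; in particular, each loop is a component. Let $M$ be a matroid with ground set $E\ne\emptyset$ and rank function $r$. A \emph{depth-decomposition} of $M$ is a pair $(T,\sigma)$, where $T$ is a rooted tree with $r(E)$ edges and $\sigma$ maps $E$ to the leaves of $T$, such that for every $Z\subseteq E$ the paths from the root to $\sigma(Z)$ together have at least $r(Z)$ edges. The least depth of such a tree is $\csd(M)$. For a vertex $v$ of $T$, let $X_v$ be the set of elements mapped into the subtree rooted at $v$.

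\begin{proposition}[{\cite[Proposition 3.4]{KKLM}}]\label{prop:circuit}
Every circuit of $M$ has at most $2^{\csd(M)}$ elements.
\end{proposition}

We recall from~\cite{CCKKP} how a matrix of dual tree-depth at most $d$ gives a depth-decomposition of depth at most $d$. Keep a maximal independent set of rows, arrange them in a forest as in the definition of tree-depth, and add a common root to get $T$. The rows in which a column is non-zero are pairwise adjacent, so they lie on a root-to-leaf path. Let $\sigma$ map the column to the leaf of any such path. We say that $(T,\sigma)$ is \emph{read off} the matrix. Note that the row $v$ vanishes outside $X_v$.

For a matrix $A$, we identify $E$ with the set of columns. We write $a_e$ for the column $e$, $A_X$ for the submatrix with columns $X$, and $\lin X$ for their linear hull. Vectors indexed by a subset of $E$ are extended by zeros when needed.

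A sum of vectors is \emph{conformal} if no two summands have opposite signs in a coordinate. The \emph{Graver basis} of a lattice $\Lambda\subseteq\ZZ^n$ consists of its non-zero vectors that are not conformal sums of two non-zero vectors of $\Lambda$. Every vector of $\Lambda$ is a conformal sum of Graver basis elements. The Graver basis of $A$ is that of $\ker A\cap\ZZ^n$. We will use the following consequence of the Steinitz lemma.

\begin{proposition}[{\cite[Lemma 2]{EHK}}]\label{prop:steinitz}
A sequence of vectors from $\{-K,\ldots,K\}^k$ with zero sum can be partitioned into subsequences with zero sum, each of length at most $(2kK+1)^k$.
\end{proposition}

\section{Hierarchies}\label{sec:hier}

For $X\subseteq E$, let $M.X=M/(E\setminus X)$, and let
\[\delta(X)=r(E)-r(E\setminus X)\]
be its rank. The function $\delta$ is monotone and supermodular, and $\delta(\emptyset)=0$. The corresponding function of $M.X$ is the restriction of $\delta$ to subsets of $X$, and that of $M\setminus Y$ is $Z\mapsto\delta(Z\cup Y)-\delta(Y)$. For disjoint sets $X$ and $Y$, let
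\[\kappa(X,Y)=\delta(X\cup Y)-\delta(X)-\delta(Y).\]
By supermodularity, $\kappa$ is non-negative and non-decreasing in both arguments. The connectivity function of $M$ is $\lambda(X)=\kappa(X,E\setminus X)=r(X)-\delta(X)$.

The \emph{components of a set} $X$ are the components of $M.X$, and $X$ is \emph{connected} if it has only one. Equivalently, $\kappa(X_1,X_2)\ge1$ for each partition of $X$ into two non-empty parts. If $Y_1,\ldots,Y_t$ are the components of $X$, then
\begin{equation}\label{eq:add}
\delta(Z)=\sum_i\delta(Z\cap Y_i)\qquad\text{for all }Z\subseteq X.
\end{equation}

A \emph{hierarchy} on a non-empty set $X$ is a rooted binary tree whose nodes are subsets of $X$: the root is $X$, the leaves are the singletons, and each inner node is the disjoint union of its two \emph{halves}. The \emph{cost} of an inner node with halves $S_1,S_2$ is $\kappa(S_1,S_2)$, and the cost of a leaf $\{e\}$ is $\delta(\{e\})$. The \emph{depth} of the hierarchy is the largest total cost of a root-to-leaf path. Let $c(X)$ be the least depth of a hierarchy on $X$.

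For a node $S$, let $\dep(S)$ be the total cost of its proper ancestors, and let $\sib(S)$ consist of the siblings of $S$ and of its ancestors. The sets in $\sib(S)$ partition $X\setminus S$. The costs telescope: those in the subtree of $S$ sum to $\delta(S)$, and
\begin{equation}\label{eq:tele}
\dep(S)+\delta(S)=\delta(X)-\sum_{R\in\sib(S)}\delta(R).
\end{equation}
For a hierarchy on $E$ of depth at most $d$, the \emph{level} of a node is $h(S)=d-\dep(S)$. The definition of depth and \eqref{eq:tele} give
\begin{equation}\label{eq:level}
c(S)\le h(S)\qquad\text{and}\qquad\lambda(S)\le\dep(S)\le d.
\end{equation}

\begin{lemma}\label{lm:equiv}
\begin{enumerate}
\item[(a)] A hierarchy on $E$ can be turned in polynomial time into a depth-decomposition of the same depth.
\item[(b)] Let $(T,\sigma)$ be a depth-decomposition of depth at most $d$. Consider any hierarchy on $E$ in which all non-empty sets $X_v$ are nodes. Then $\dep(S)+\delta(S)\le d$ for each node $S$ on which $\sigma$ is constant. In particular, the hierarchy has depth at most $d$.
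\end{enumerate}
Consequently, $c(X)=\csd(M.X)$ for every non-empty $X\subseteq E$.
\end{lemma}

\begin{proof}
(a) Replace each node by a path whose number of edges is its cost, attached to the end of the path of its parent. The resulting tree has $\delta(E)=r(E)$ edges. Map $e$ to a leaf at or below the end of the path of $\{e\}$. For $Z\subseteq E$, the nodes meeting $Z$ have total cost $\delta(E)-\sum_R\delta(R)$, where $R$ ranges over the maximal nodes disjoint from $Z$. This is at least $\delta(E)-\delta(E\setminus Z)=r(Z)$.

(b) Let $v$ be a non-root vertex whose subtree has $n_v$ vertices. Then $r(E\setminus X_v)\le r(E)-n_v$, so $\delta(X_v)\ge n_v$. Let $P$ be the path from the root to $\sigma(S)$, and let $v$ range over the vertices outside $P$ whose parent is on $P$. The sets $X_v$ are pairwise disjoint nodes avoiding $S$, so each lies in a member of $\sib(S)$. Hence
\[\sum_{R\in\sib(S)}\delta(R)\ge\sum_v\delta(X_v)\ge\sum_vn_v\ge r(E)-d,\]
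and \eqref{eq:tele} applies.

The sets $X_v$ form a laminar family, so a hierarchy as in (b) always exists. Applying (a) and (b) to $M.X$ gives the last assertion.
\end{proof}

The \emph{trace} of a hierarchy on a non-empty set $X'$ is the hierarchy formed by the non-empty intersections of its nodes with $X'$. A hierarchy is \emph{normal} if the components of each node are nodes.

\begin{lemma}\label{lm:trace}
Let $\HH$ be a hierarchy on $E$ of depth at most $d$ and let $\emptyset\ne X\subseteq E$. The trace of $\HH$ on $X$ has depth at most $d$ both in $M.X$ and in the restriction $M|X$. Moreover, a normal hierarchy on $E$ of depth at most $d$ can be computed from $\HH$ in polynomial time.
\end{lemma}

\begin{proof}
The claim for $M.X$ follows from the monotonicity of $\kappa$. For $M|X$, it suffices to delete one element $y$. Consider \eqref{eq:tele} for a leaf other than $\{y\}$. The deletion lowers both $\delta(E)$ and the term of the sibling containing $y$ by $\delta(\{y\})$, and it does not lower the other terms.

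To normalize, proceed from the root. Keep the two halves of a connected set. Split a disconnected set into its components, which costs nothing by \eqref{eq:add}. In both cases, continue with the traces on the resulting sets.
\end{proof}

In particular, $c$ is monotone, and $c(X)$ is the maximum of $c$ over the components of $X$.

A \emph{cell} of a normal hierarchy is a connected node. A cell with at least two elements has cost $k\ge1$, and its \emph{children} are the components of its two halves. They are cells whose level is smaller by exactly $k$. Cells of level zero are singletons.

We finish with a lemma which says that contracting $E\setminus X$ can be imitated by contracting few elements. An \emph{anchor} of $X$ is an independent set $Z\subseteq E\setminus X$ such that $X$ is a union of components of $M/Z$; equivalently, $(M/Z)|X=M.X$. Write $\sqcap(X,Z)=r(X)+r(Z)-r(X\cup Z)$. For $Z\subseteq E\setminus X$, expanding the ranks gives
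\begin{equation}\label{eq:anchor}
\lambda_{M/Z}(X)=\lambda(X)-\sqcap(X,Z).
\end{equation}

\begin{lemma}\label{lm:anchor}
\begin{enumerate}
\item[(a)] If $E$ is partitioned into non-empty sets $X_1,X_2$ and $k=\lambda(X_1)$, then $X_1$ has an anchor of size at most $k2^{c(X_2)}$.
\item[(b)] Let $S'\subseteq S$ be nodes of a hierarchy on $E$ of depth at most $d$. If $S$ has an anchor $Z$, then $S'$ has an anchor of size at most $|Z|+2^{h(S)}-2^{h(S')}$. In particular, every node has an anchor of size less than $2^d$.
\end{enumerate}
These anchors can be found in polynomial time.
\end{lemma}

\begin{proof}
(a) Extend a basis $B$ of $M.X_2=M/X_1$ to a basis of $M|X_2$. This adds $k$ elements. Let $Z$ be the union of their fundamental circuits with respect to $B$ in $M.X_2$. The set $Z$ is independent in $M$ and has rank $|Z|-k$ in $M/X_1$. So $\sqcap(X_1,Z)=k$, and $Z$ is an anchor by \eqref{eq:anchor}. Proposition~\ref{prop:circuit} bounds its size.

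(b) We may assume that $S'$ is a half of $S$. Let $k$ be the cost of $S$ and $h=h(S)$. By (a) and \eqref{eq:level}, $S'$ has an anchor $Z'$ in the matroid $M.S=(M/Z)|S$ of size at most $k2^{h-k}\le2^h-2^{h-k}$. Then $Z\cup Z'$ is an anchor of $S'$ in $M$. The last claim follows because the empty set is an anchor of $E$.
\end{proof}

\section{Algorithm for matroids}\label{sec:alg}

The algorithm combines an exhaustive search over anchors with a rule that deletes an irrelevant part of a large matroid.

\begin{lemma}\label{lm:small}
Given a non-empty $n$-element set $X\subseteq E$ and an integer $d$, one can in time $(n+1)^{O(2^d)}$ find a hierarchy on $X$ of depth at most $d$ or conclude that there is none.
\end{lemma}

\begin{proof}
We work in $M.X$, so let $X=E$. Components can be treated separately and singletons are trivial, so assume that $E$ is connected and $n\ge2$. Then $c(E)\le d$ if and only if $E$ has a partition into non-empty sets $X_1,X_2$ with $c(X_1),c(X_2)\le d-\lambda(X_1)$.

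We try all pairs of disjoint sets $Z_1,Z_2$ of size at most $2^{d-1}$ for which $k=\sqcap(Z_1,Z_2)$ satisfies $1\le k\le d$. For each pair, we look for a partition $X_1,X_2$ of $E$ such that, for $i=1,2$,
\begin{itemize}
\item $Z_i\subseteq X_i$, and
\item $X_i$ is a union of components $Y$ of $M/Z_{3-i}$ that satisfy $c(Y)\le d-k$.
\end{itemize}
The conditions $c(Y)\le d-k$ are tested by at most $2n$ recursive calls. Each remaining constraint either puts an element on a prescribed side or puts two elements on the same side, so the partition is found in polynomial time if it exists.

Suppose that $Z_i\subseteq X_i$ and $X_i$ is a union of components of $M/Z_{3-i}$ for both $i$. The condition on $X_1$ and \eqref{eq:anchor} give $\lambda(X_1)=\sqcap(X_1,Z_2)$. The condition on $X_2$ gives $r(X_1\cup Z_2)=r(X_1)+r(Z_1\cup Z_2)-r(Z_1)$, that is, $\sqcap(X_1,Z_2)=\sqcap(Z_1,Z_2)$. Hence $\lambda(X_1)=k$. Moreover, the components of $X_i$ are the components of $M/Z_{3-i}$ contained in it.

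It follows that every partition found is as required. Conversely, if a required partition exists and $k=\lambda(X_1)$, then by Lemma~\ref{lm:anchor}(a) its parts have anchors of size at most $k2^{d-k}\le2^{d-1}$, and this pair succeeds.

There are at most $(n+1)^{2^d}$ pairs, and each recursive call has a smaller value of $d$. The time bound follows.
\end{proof}

Fix $d\ge1$ and a set $X\subseteq E$. For a family $\JJ$ of components of $X$, let $\varphi(\JJ)=\lambda(\bigcup\JJ)$. Adding a component $Y$ raises the rank of the union by at least $\delta(Y)$, and it raises $\delta$ by exactly $\delta(Y)$. So $\varphi$ is monotone and at most $\lambda(X)$.

Call $\JJ$ \emph{robust} if $|\JJ|\ge2$ and every partition of $\JJ$ into possibly empty parts $\JJ_0,\JJ_1,\JJ_2$ with $|\JJ_0|\le d+1$ satisfies $\varphi(\JJ_1)=\varphi(\JJ)$ or $\varphi(\JJ_2)=\varphi(\JJ)$.

\begin{lemma}\label{lm:robust}
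If $\lambda(X)\le d+1$, then any $N=(d+3)2^{d+1}$ components of $X$ include a robust family. It can be found in time $2^{O(N)}|E|^{O(1)}$.
\end{lemma}

\begin{proof}
We maintain a family $\JJ$ with $|\JJ|+d+1\ge(d+3)2^{\varphi(\JJ)}$, starting with all $N$ components. The inequality implies $|\JJ|\ge2$. If $\JJ$ is not robust, find a violating partition by exhaustive search and replace $\JJ$ with the larger of $\JJ_1$ and $\JJ_2$. The left side drops by a factor of at most two, and $\varphi$ decreases.
\end{proof}

\begin{lemma}\label{lm:irrelevant}
Let $\JJ$ be a robust family and let $Y_0\in\JJ$ minimize $c$. If $M\setminus Y_0$ has a hierarchy $\HH'$ of depth at most $d$, then so does $M$. It can be constructed in polynomial time from $\HH'$ and an optimal hierarchy on $Y_0$.
\end{lemma}

\begin{proof}
Primes will refer to $M\setminus Y_0$ and $\HH'$, and a \emph{member} is a set in $\JJ\setminus\{Y_0\}$. By \eqref{eq:add}, $\delta'$ and $\delta$ agree on subsets of $X\setminus Y_0$. Call a set $S\subseteq E\setminus Y_0$ \emph{light} if $\kappa(S,Y_0)=0$, that is, $\delta'(S)=\delta(S)$, and \emph{heavy} otherwise. Subsets of light sets are light.

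Suppose that $\JJ'$ is a family of members with $\varphi(\JJ')=\varphi(\JJ)$, and let $P=\bigcup\JJ'$. Then $\lambda(P\cup Y_0)=\lambda(P)$, so
\[\kappa(E\setminus(P\cup Y_0),Y_0)=r(P\cup Y_0)-r(P)-\delta(Y_0)=0.\]
Thus every subset of $E\setminus Y_0$ avoiding $P$ is light. Robustness now has two consequences.
\begin{enumerate}
\item[(i)] A heavy set meets at least $d+1$ members. Otherwise, put these members and $Y_0$ in $\JJ_0$, and all other members in $\JJ_1$.
\item[(ii)] If at most $d$ members meet both $S_1$ and $S_2$, then $S_1$ or $S_2$ is light. Indeed, put these members and $Y_0$ in $\JJ_0$, and distribute the other members so that those in $\JJ_i$ avoid $S_i$.
\end{enumerate}

We claim that $\HH'$ has a node $S'$ that contains a member and is such that $S'$ and all sets in $\sib(S')$ are light. If the root is light, we take the root. Otherwise, walk down from the root, moving to a heavy half as long as there is one. By (i), the walk ends at an inner node $S$, and both halves of $S$ are light.

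Say that a member is \emph{cut} at a node of the walk if it is contained in the node but in neither half. Members are connected, so \eqref{eq:add} and the monotonicity of $\kappa'$ show that the cost of a node is at least the number of members cut at it. Hence at most $d$ members are cut during the whole walk.

A member that meets both halves of a node of the walk is cut at that node or earlier. So (ii) shows that all siblings of nodes of the walk are light. By (i), some member meeting $S$ is never cut, and so it lies in a half $S'$ of $S$. This proves the claim.

Let $Y_1$ be a member contained in $S'$. Then $c(Y_0)\le c(Y_1)=c'(Y_1)\le d-\dep'(S')$. Add $Y_0$ to all proper ancestors of $S'$, insert the node $S'\cup Y_0$ with halves $S'$ and $Y_0$, and use an optimal hierarchy on $Y_0$. An unchanged node $R$ is light, so $\delta(R)=\delta'(R)$. An enlarged node satisfies $\delta(R\cup Y_0)=\delta'(R)+\delta(Y_0)$. Therefore all old costs are preserved. The inserted node has cost $\kappa(S',Y_0)=0$, so the new hierarchy has depth at most $d$.
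\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
It suffices to find a hierarchy of depth at most $d$ when one exists, since we can try increasing values of $d$ and then apply Lemma~\ref{lm:equiv}(a). The case $d=0$ is trivial.

We use iterative compression~\cite{RSV}. Order the elements and let $E_i$ consist of the first $i$ of them. Suppose that we have a hierarchy on $E_i$ of depth at most $d$. Joining the next element at a new root gives a hierarchy on $E_{i+1}$ of depth at most $d+1$, because $\delta(E_{i+1})-\delta(E_i)\le1$. If $c(E_{i+1})>d$, then $c(E)>d$. So we may assume that a hierarchy on $E$ of depth at most $d+1$ is given, and that it is normal.

Let $N$ be as in Lemma~\ref{lm:robust}, and consider the set $E$ and all halves of cells. If each of them has fewer than $N$ components, then each cell has fewer than $2N$ children. Hence $|E|\le N(2N)^{d+1}=2^{O(d^2)}$, and we apply Lemma~\ref{lm:small}.

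Otherwise, let $X$ be an inclusion-wise minimal one with at least $N$ components. By the same count, each component of $X$ has at most $(2N)^{d+1}$ elements, and $\lambda(X)\le d+1$ by \eqref{eq:level}. Find a robust family by Lemma~\ref{lm:robust}. Compute optimal hierarchies on its sets by Lemma~\ref{lm:small}; their depths are at most $d+1$. Choose $Y_0$ as in Lemma~\ref{lm:irrelevant} and recurse on $M\setminus Y_0$ with the trace of the given hierarchy. A negative answer is valid for $M$ by Lemma~\ref{lm:trace}, and a positive one extends to $M$ by Lemma~\ref{lm:irrelevant}.

There are at most $n^2$ rounds in total, and each takes time $2^{O(d^22^d)}n^{O(1)}$.
\end{proof}

\section{Matrices of optimal tree-depth}\label{sec:matrix}

Let $M$ be the column matroid of a matrix $A$ over a field $\FF$. For $X\subseteq E$, define
\[V_X=\{y\in\FF^X\mid Ay\in\lin{E\setminus X}\}\qquad\text{and}\qquad W_X=AV_X=\lin X\cap\lin{E\setminus X}.\]
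The space $V_X$ is the projection of $\ker A$ to $X$, and it is the kernel of a representation of $M.X$. We have $\dim V_X=|X|-\delta(X)$ and $\dim W_X=\lambda(X)$. By \eqref{eq:anchor}, an independent set $Z\subseteq E\setminus X$ is an anchor of $X$ if and only if $W_X\subseteq\lin Z$.

Given an anchor $Z$ of $X$, choose a set $I$ of $|Z|$ rows on which $A_Z$ is non-singular. For each row $i\notin I$ and $y\in\FF^X$, let $\psi_i(y)$ be the determinant of $(A_Z\mid Ay)$ restricted to the rows $I\cup\{i\}$. All these determinants vanish exactly when $Ay\in\lin Z$. Therefore
\begin{equation}\label{eq:psi}
V_X=\{y\in\FF^X\mid\psi_i(y)=0\text{ for all }i\notin I\}.
\end{equation}
The coefficients of the linear forms $\psi_i$ are, up to sign, subdeterminants of $A$ of order $|Z|+1$.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Gaussian elimination provides an independence oracle, so Section~\ref{sec:alg} yields an optimal hierarchy or shows that $\csd(A)>d$. For each node $X$, take an anchor of size less than $2^d$ from Lemma~\ref{lm:anchor}(b).

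Let $R_X$ be the space of vectors in the row space of $A$ that vanish outside $X$. It is the orthogonal complement of $V_X$ in $\FF^X$. So it has dimension $\delta(X)$, and by \eqref{eq:psi} it is spanned by the coefficient vectors of the forms $\psi_i$. At a leaf $X$, select a basis of $R_X$ among these vectors. At an inner node $X$ with halves $X_1,X_2$, select vectors among them that extend a basis of $R_{X_1}\oplus R_{X_2}$ to a basis of $R_X$. In both cases, the number of selected vectors is the cost of $X$.

The selected vectors together form a basis of the row space. Let them be the rows of $A'$, padded with zero rows. A column $e$ is non-zero only in rows selected at nodes containing $e$. Arrange the rows of each node in a path below the rows of its ancestors. This forest shows that the dual tree-depth of $A'$ is at most $\csd(A)$. It cannot be smaller, because a depth-decomposition can be read off $A'$. Finally, a subdeterminant of order at most $2^d$ of a non-zero integer matrix has absolute value at most $(2^d\|A\|_\infty)^{2^d}$.
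\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entries}]
Let $n=\lfloor2^d/3\rfloor$. We start with a homogeneous system in variables $x_1,\ldots,x_n$ with coefficients bounded by $\Delta$. Its solution space will be spanned by a vector $z$ with $z_1=1$ and $R=\|z\|_\infty$ large.

The equations $x_{j+1}=\Delta x_j$ give $R=\Delta^{n-1}$. Alon and Vu~\cite{AV} proved that there are invertible $k\times k$ zero-one matrices $B$ whose inverse has an entry of absolute value $k^{(1/2+o(1))k}$. For $k=n-1$ and a suitable unit vector $w$, the system $B(x_2,\ldots,x_n)^T=x_1w$ thus gives $R\ge n^{(1/2-o(1))n}$. The better of the two systems has $\log R=\Omega(2^d(d+\log\Delta))$. We may assume that $|z_2|=R$.

For each $j\ge3$, substitute $y_j-y'_j-y''_j$ for $x_j$, and add the equations $y'_j=x_2$ and $y''_j=x_2$. Add further variables equal to $x_2$ until there are $2^d$ variables, and let $A$ be the matrix of this system. Its kernel is spanned by a vector whose first entry is $1$ and whose other entries have absolute value at least $R$.

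Hence the columns of $A$ form a circuit, and $\delta(X)=|X|-1$ for every non-empty $X$. Each inner node of a hierarchy has cost one. So $\csd(A)=d$, and every hierarchy of depth at most $d$ is a complete binary tree.

Let $A'$ be row-equivalent to $A$ with dual tree-depth $d$, and read $(T,\sigma)$ off $A'$. Let $X_v$ be minimal among the sets that contain the first column and have at least two elements. The sets of this form, together with $X_v\setminus\{1\}$ and all other sets $X_{v'}$, are laminar. By Lemma~\ref{lm:equiv}(b), some hierarchy of depth at most $d$ therefore splits $X_v$ into $\{1\}$ and $X_v\setminus\{1\}$. It is a complete binary tree, so $|X_v|=2$ and $v$ is not the root.

The row $v$ of $A'$ is non-zero, vanishes outside $X_v$, and is orthogonal to the kernel. So the ratio of its two non-zero entries has absolute value at least $R$, and one of them has a numerator or denominator of absolute value at least $\sqrt R$.
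\end{proof}

\section{Lower bound on the running time}\label{sec:hard}

We first show that contraction$^*$-depth can express a packing problem. Let $U$ be a set of at least two \emph{units}. Consider a family of non-empty subsets $L\subseteq U$, called \emph{links}, each with a positive integer $\ell(L)$. In a rooted tree of depth at most $d$, define the \emph{height} of a vertex as $d$ minus its depth. A \emph{$d$-packing} is such a tree with leaf set $U$ in which
\begin{itemize}
\item every inner vertex has one or two children,
\item the vertices with one child correspond bijectively to the links, and
\item the vertex of a link $L$ is an ancestor of all units of $L$ and has height greater than $\ell(L)$.
\end{itemize}

\begin{lemma}\label{lm:packing}
In time polynomial in $|U|$ and $\sum_L\ell(L)$, one can construct a zero-one matrix $A$, with no more rows than columns, such that over every field $\csd(A)\le d$ if and only if a $d$-packing exists.
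\end{lemma}

\begin{proof}
Let the vectors $x_u$, $u\in U$, be $|U|-1$ distinct unit vectors and their sum. For each link $L$, take a unit vector $z_L$ and $\ell(L)$ further unit vectors, all in new coordinates. The columns of $A$ come in \emph{blocks}. Each block has a list of generators and consists of these generators and all sums of two distinct ones.
\begin{itemize}
\item The block of a unit $u$ has the generators $x_u$ and $z_L$ for all $L\ni u$.
\item The block $\pi_L$ of a link $L$ has the generator $z_L$ and the $\ell(L)$ further vectors of $L$.
\end{itemize}
We identify units with their blocks and write $L^+=L\cup\{\pi_L\}$. For a set $S$ of blocks, computing the rank of the complement gives
\[\delta(S)=\max\{|S\cap U|-1,0\}+|\{L\mid L^+\subseteq S\}|+\sum_{\pi_L\in S}\ell(L).\]
Say that $L$ is \emph{paid} at a node if $L^+$ is contained in the node but in neither half. The cost of a node whose halves are sets of blocks is the number of links paid at it, plus one if both halves contain units.

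Suppose that a $d$-packing exists. Attach $\pi_L$ as a second child to the vertex of each link $L$. We get a binary tree on the blocks in which each inner node has cost one. Every block $S$ satisfies $\dep(S)+\delta(S)\le d$, since $\delta(u)=0$ and $\delta(\pi_L)=\ell(L)$. Splitting the blocks arbitrarily gives a hierarchy of depth at most $d$.

Conversely, suppose that $\csd(A)\le d$, and let $A'$ be a row-equivalent matrix with dual tree-depth at most $d$. Consider two rows of $A'$ that are both non-zero on some block. They are non-zero on generators $g$ and $g'$ of this block, respectively. So they are both non-zero on $g$, on $g'$, or on the column $g+g'$. Thus the rows that are non-zero on a block are pairwise adjacent, and we can read $(T,\sigma)$ off $A'$ with $\sigma$ constant on each block. By Lemma~\ref{lm:equiv}(b), there is a hierarchy in which each block $S$ is a node with $\dep(S)+\delta(S)\le d$.

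Keep the part of this hierarchy above the blocks, and discard the nodes that contain no unit. Replace each remaining inner node by a path that has one vertex for each link paid at the node, followed by a vertex with two children if both halves contain units. The number of these vertices is the cost of the node; nodes of cost zero are suppressed. A unit $u$ now has depth $\dep(u)\le d$. The vertex of $L$ is above all units of $L$, and its depth is less than $\dep(\pi_L)\le d-\ell(L)$. This is a $d$-packing.
\end{proof}

An instance of \textsc{3-Dimensional Matching} consists of disjoint sets $P_1,P_2,P_3$ of equal size and $p$ triples from $P_1\times P_2\times P_3$. The question is whether some of the triples cover each element exactly once. The problem is $\mathsf{NP}$-hard. By the Sparsification Lemma~\cite{IPZ} and a linear-size reduction from \textsc{3-Sat}, it has no $2^{o(p)}$-time algorithm unless ETH fails; see~\cite{Kann,JLL}.

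The real and dummy items in the next proof follow the classical reduction to \textsc{4-Partition}~\cite{GJ}. The difference is that we encode the label of an item by $O(\log p)$ numbers of size $O(\log p)$ rather than by one large number. Checking the labels then adds only $O(\log\log p)$ to the depth.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that every element lies in a triple. After adding triples on new elements, we may also assume that $p=2^t$ with $t\ge1$. Let $q$ be the least power of two with $q\ge3t+3$.

\emph{Items.} Give the elements of each $P_i$ distinct $t$-bit strings. The \emph{code} of an element of $P_i$ with string $\beta$ is the set of symbols $(i,j,\beta_j)$, $1\le j\le t$. We also use three flags $\alpha_1,\alpha_2,\alpha_3$, with $\alpha_4=\alpha_1$, and $q-3t-3$ padding symbols. We create four classes of $p$ items each.
\begin{itemize}
\item Class $0$ has an item for each triple. It carries the codes of the three elements, the three flags and all padding symbols, which is $q$ symbols in total.
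\item For $i=1,2,3$, class $i$ has as many items for each element of $P_i$ as there are triples containing it. Each carries the code of the element. One of them is \emph{real} and carries $\alpha_i$; the others are \emph{dummy} and carry $\alpha_{i+1}$. Items of class $1$ also carry all padding symbols.
\end{itemize}
Since $|P_1|=|P_2|=|P_3|$, each symbol occurs as often in class $0$ as in the other classes together.

A \emph{group} consists of one item from each class such that the item of class $0$ carries the same multiset of symbols as the other three together. The codes force the three items to belong to the elements of the triple. The flags force them to be all real or all dummy. Hence the items can be partitioned into groups if and only if the matching instance is positive: the groups with real items correspond to the chosen triples.

\emph{The packing instance.} Let
\[2^a=2q,\qquad b=a+2+\log q,\qquad d=t+b+4.\]
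There are $q+3t<2^a$ symbols, and we identify them with distinct integers between $1$ and $2^a-1$. For each item and each symbol $s$ that it carries, we create a link consisting of new units, called a \emph{token}.
\begin{itemize}
\item A token of an item of class $0$ is \emph{upper}. It has $s$ units and $\ell=a+1$.
\item A token of any other item is \emph{lower}. It has $2^a-s$ units and $\ell=a$.
\end{itemize}
Finally, for each item of class $i$, the union of its tokens is a link with $\ell=b+i$. There are $pq$ tokens of each kind and $pq2^a$ units, so
\begin{equation}\label{eq:kraft}
|U|+\sum_L2^{\ell(L)}=pq(2^a+2^a+2^{a+1})+p(2^b+2^{b+1}+2^{b+2}+2^{b+3})=2^d.
\end{equation}

Suppose that the items are partitioned into groups. Start with a complete binary tree with $p$ leaves, one for each group; these have height $b+4$. Make each of them the first vertex of a path formed by the vertices of its items of classes $3,2,1,0$. Below this path, put a complete binary tree with $q$ leaves, which have height $a+2$. Each of them becomes the vertex of an upper token of the group, and its child is the vertex of the lower token with the same symbol. Below that, put a complete binary tree on the $2^a$ units of the two tokens. This is a $d$-packing.

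Conversely, consider any $d$-packing. Induction from the leaves shows that $2^d$ is the sum of $2^{\mathrm{height}(u)}$ over the units and of $2^{\mathrm{height}(L)-1}$ over the vertices of links. By \eqref{eq:kraft}, every unit has height $0$ and the vertex of every link $L$ has height exactly $\ell(L)+1$.

A vertex $w$ of height $a$ therefore has exactly $2^a$ units below it. A token containing one of these units has its vertex at the parent of $w$ if it is lower, and at the grandparent of $w$ if it is upper. Each token has fewer than $2^a$ units, so both tokens exist. Their vertices have one child each, so all their units are below $w$. Their sizes thus sum to $2^a$, which means that they have the same symbol.

Next, let $w$ be a vertex of height $b$. No link has its vertex at a height between $a+3$ and $b$. So below $w$ there are exactly $q$ upper and $q$ lower tokens, paired by their symbols. Each of them belongs to an item whose vertex is an ancestor of $w$. The class of an item determines the height of its vertex, so there is at most one such item in each class. Four items of distinct classes have exactly $2q$ tokens. Hence the tokens below $w$ are all the tokens of four items, and these items form a group. As $w$ varies, we obtain a partition of the items into groups.

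\emph{Size.} Lemma~\ref{lm:packing} turns the packing instance into a matrix with $n$ columns, where $p\le n\le p^{O(1)}$. We have $2^d=128pq^2=O(p\log^2p)$ and $d\ge\log p$. So $d=O(\log n)$ and $2^d/d^2=O(p)$. An algorithm with running time $2^{o(2^d/d^2)}n^{O(1)}$ would solve \textsc{3-Dimensional Matching} in time $2^{o(p)}$.
\end{proof}

\section{Algorithm for integer programming}\label{sec:ip}

Let $A$ be as in Theorem~\ref{thm:graver}, and fix a normal hierarchy of depth at most $d$. We use the spaces $V_X$ and $W_X$ from Section~\ref{sec:matrix} over $\QQ$, and we set $\Lambda_X=V_X\cap\ZZ^X$. The norm of a vector is its $\ell_1$-norm unless stated otherwise.

We will use three facts. A vector of $V_X$ restricts to a vector of $V_Y$ for every $Y\subseteq X$. The space $V_X$ is the direct sum of the spaces $V_Y$ over the components $Y$ of $X$. Consequently, if $X$ is a cell of cost $k$ with at least two elements, then
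\begin{equation}\label{eq:codim}
V_X\text{ has codimension $k$ in }\bigoplus_{Y\text{ a child of }X}V_Y.
\end{equation}

The usual argument for dual tree-depth~\cite{EHK,EHKKLO} combines Graver basis elements of the children of a cell using Proposition~\ref{prop:steinitz}. Here the coefficients involved grow with the size of an anchor, which is too expensive when the anchor is much larger than $2^{h(X)}$. So we call a cell $X$ \emph{tame} if it is a singleton or has an anchor of size at most $d2^{h(X)}$, and \emph{wild} otherwise. Wild cells turn out to be rare.

\begin{lemma}\label{lm:wild}
Every cell has at most $2d$ wild children.
\end{lemma}

\begin{proof}
Let $S$ be a half of the cell. Its components all have level $h=h(S)$. The space $W_S$ is spanned by vectors $Ay$, where $y$ is a vector of minimal support in $V_Y$ for some component $Y$ of $S$. Such a support is a circuit of $M.Y$, so it has at most $2^h$ elements.

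By \eqref{eq:level}, at most $d$ of these vectors span $W_S$. Let $Z$ be the union of their supports. It has at most $d2^h$ elements and meets at most $d$ components. Every other component $Y$ satisfies $W_Y\subseteq W_S\subseteq\lin Z$, so a maximal independent subset of $Z$ is an anchor of $Y$.
\end{proof}

For integers $N\ge1$ and $\rho\ge0$, call a cell $X$ \emph{$(N,\rho)$-reducible} if every vector of $\Lambda_X$ is a conformal sum of vectors of $\Lambda_X$, one of which has norm at most $\rho N$ while all others have norm at most $N$. The exceptional summand, which may be zero, is the \emph{remainder}. The point of the next lemma is that $N$ is raised to a power while the values of $\rho$ are only added.

\begin{lemma}\label{lm:step}
Let $X$ be a cell of cost $k$ with at least two elements and an anchor $Z$. Let the integer $\Gamma\ge1$ bound the absolute values of the subdeterminants of $A$ of order $|Z|+1$. If each child $Y$ of $X$ is $(N,\rho_Y)$-reducible, then $X$ is $(N(3k\Gamma N)^k,\sum_Y\rho_Y)$-reducible.
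\end{lemma}

\begin{proof}
By \eqref{eq:psi} and \eqref{eq:codim}, some $k$ of the forms $\psi_i$ define a map $\Psi:\ZZ^X\to\ZZ^k$ whose kernel within $\bigoplus_Y\Lambda_Y$ is $\Lambda_X$. It satisfies $\|\Psi(y)\|_\infty\le\Gamma\|y\|_1$.

Let $y\in\Lambda_X$, and decompose its restriction to each child. Write the sum of the remainders as a conformal sum of at most $\sum_Y\rho_Y$ integer vectors of norm at most $N$, called \emph{chunks}. The chunks need not lie in any of the lattices.

Now $y$ is a conformal sum of vectors of norm at most $N$ whose $\Psi$-images sum to zero. By Proposition~\ref{prop:steinitz}, they can be partitioned into groups of size at most $(3k\Gamma N)^k$ whose images sum to zero. The sum of a group without chunks lies in $\Lambda_X$. Hence so does the total sum of the at most $\sum_Y\rho_Y$ other groups, and we take it as the remainder.
\end{proof}

The next lemma is a weighted form of Proposition~\ref{prop:circuit}.

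\begin{lemma}\label{lm:kraft}
Let a cell $X$ be partitioned into cells. Let $J$ be a family of vectors such that each $y\in J$ lies in $V_Y$ for a specified cell $Y$ of the partition, and write $h_y=h(Y)$. If the vectors $Ay$, $y\in J$, are minimally dependent modulo $\lin{E\setminus X}$, then $\sum_{y\in J}2^{h_y}\le2^{h(X)}$.
\end{lemma}

\begin{proof}
If the partition consists of $X$ alone, then each $Ay$ is zero modulo $\lin{E\setminus X}$, so $|J|=1$. Otherwise, each cell of the partition lies in a child of $X$, and we use induction.

Let $k$ be the cost of $X$. Let $D$ be the space of all $\nu\in\QQ^J$ such that $\sum_y\nu_yy$ lies in the direct sum in \eqref{eq:codim}. Those $\nu$ for which this vector lies in $V_X$ form a line spanned by a vector with full support. Hence $\dim D\le k+1$. So $J$ is covered by the supports of at most $k+1$ vectors of minimal support in $D$.

The space $D$ is a direct sum over the children of $X$. Each of these supports therefore belongs to a single child $Y$ and is minimally dependent modulo $\lin{E\setminus Y}$. By induction, the sum in question is at most $(k+1)2^{h(X)-k}\le2^{h(X)}$.
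\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graver}]
We construct integers $0=F_0\le F_1\le\cdots\le F_d$ satisfying
\begin{equation}\label{eq:rec}
F_h\le(1+1/d)F_{h-1}+O(d^5\log2\Delta)
\end{equation}
such that the Graver basis elements of $\Lambda_X$ have norm at most $2^{F_h2^h}$ for every tame cell $X$ of level $h$. This suffices. Indeed, \eqref{eq:rec} gives $F_d=O(d^6\log2\Delta)$, and the components of $E$ are tame cells of level $d$ because their anchors are empty.

For a singleton, the norm is at most one. So let $X$ be a tame cell of level $h\ge1$ with at least two elements, and write $F=F_{h-1}$. The \emph{skeleton} consists of $X$ and all cells reached from $X$ by repeatedly passing to a wild child. By Lemma~\ref{lm:wild}, it has at most $(2d)^d$ cells. The \emph{fringe} consists of the tame children of skeleton cells. By induction, a fringe cell $Y$ is $(2^{F2^{h(Y)}},0)$-reducible.

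By Lemma~\ref{lm:anchor}(b), each skeleton cell has an anchor of size at most $(d+1)2^h$. Set
\[s=(d+2)2^h,\qquad\Gamma=(s\Delta)^s,\qquad\alpha=\lceil\log(3ds\Gamma)\rceil=O(d^22^h\log2\Delta).\]
The number $\Gamma$ bounds all subdeterminants of $A$ of order at most $s$. Let $\ell$ be the least positive integer with $2^\ell\ge d^2$. A skeleton cell is \emph{deep} if its level is at most $h-\ell$, and \emph{shallow} otherwise.

\emph{Deep cells.} We claim that each deep cell $S$ is $(2^{F2^{h(S)}+\alpha},t)$-reducible, where
\[t=\left\lceil2(2d)^d(3\Delta)^d\,2^{dF2^{h-\ell}}\right\rceil.\]
The argument refines the bound on Graver bases in terms of determinants and the number of distinct columns; cf.~\cite[Corollary 3.4]{HKW}.

Let $Z$ be an anchor of $S$ as above and let $y\in\Lambda_S$. The fringe cells inside $S$ partition $S$. Write the restriction of $y$ to each such cell $Y$ as a conformal sum of Graver basis elements of $\Lambda_Y$, called \emph{pieces}. Two pieces have the same \emph{type} if their cells are components of the same half of a skeleton cell and their images under $A$ are equal.

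The images belonging to a half $S'$ are integer vectors in $W_{S'}$ with $\ell_\infty$-norm at most $\Delta2^{F2^{h-\ell}}$. Since $\dim W_{S'}\le d$, they are determined by some $d$ or fewer coordinates. There are at most $2(2d)^d$ halves, and so at most $t$ types. For a type $\tau$, let $w_\tau$ be the common image, $h_\tau$ the level of its cells, and $\mu_\tau$ the number of its pieces. Each of these pieces has norm at most $N_\tau=2^{F2^{h_\tau}}$.

The non-negative vector $\mu$ lies in the space $\{\nu\mid\sum_\tau\nu_\tau w_\tau\in\lin Z\}$. So $\mu=\sum_i\theta_i\nu^i$ with at most $t$ terms, where $\theta_i\ge0$ and each $\nu^i$ is a non-negative vector of minimal support in this space with coprime integer entries.

Let $\nu$ be one of these vectors and $J$ its support. Lemma~\ref{lm:kraft}, applied to one piece of each type in $J$, gives $\sum_{\tau\in J}2^{h_\tau}\le2^{h(S)}$. In particular, $|Z|+|J|\le s$. The matrix formed by $A_Z$ and the columns $w_\tau$, $\tau\in J$, has a one-dimensional kernel. By Cramer's rule, $\nu_\tau$ is at most the absolute value of a subdeterminant of this matrix that avoids the column $w_\tau$. Expanding the other columns $w_{\tau'}$ in terms of the columns of $A$ yields $\nu_\tau\le\Gamma\prod_{\tau'\in J\setminus\{\tau\}}N_{\tau'}$. Hence
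\[\sum_{\tau\in J}\nu_\tau N_\tau\le s\Gamma\prod_{\tau\in J}N_\tau\le2^{F2^{h(S)}+\alpha}.\]

For each $i$, form $\lfloor\theta_i\rfloor$ groups, each with $\nu^i_\tau$ pieces of every type $\tau$, using no piece twice. The sum of a group lies in $\Lambda_S$, and its norm is at most $2^{F2^{h(S)}+\alpha}$. The unused pieces also sum to a vector of $\Lambda_S$. Their numbers are given by $\sum_i(\theta_i-\lfloor\theta_i\rfloor)\nu^i$, so the norm of their sum is at most $t$ times the same bound. This proves the claim.

\emph{Shallow cells.} We apply Lemma~\ref{lm:step} to the shallow cells from the bottom up, starting from deep and fringe cells. For a cell shown to be $(N,\rho)$-reducible, consider the quantity $\log N+\alpha$. For a deep or fringe cell $S$, it is at most $F2^{h(S)}+2\alpha$. For a shallow cell of cost $k$, it is at most $k+1$ times the maximum over the children.

Take a chain of shallow cells that starts at $X$, has costs $k_1,\ldots,k_j$, and is followed by a deep or fringe cell $S$. Then $k_1+\cdots+k_j=h-h(S)$ and $k_1+\cdots+k_{j-1}<\ell$, so
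\[\prod_i(k_i+1)\le\min\{2^{h-h(S)},(d+1)2^\ell\}.\]
It follows that $X$ is $(N,\rho)$-reducible with
\[\log N\le F2^h+2\alpha(d+1)2^\ell\qquad\text{and}\qquad\rho\le(2d)^dt.\]
A Graver basis element of $\Lambda_X$ has norm at most $(\rho+1)N$. As $d^2\le2^\ell\le2d^2$, the logarithm of this number is at most $(1+1/d)F2^h+O(d^52^h\log2\Delta)$. This gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
We use the standard augmentation scheme~\cite{EHK,EHKKLO}, with the dynamic programming carried out on a hierarchy. Compute a hierarchy of depth at most $d$ as in Section~\ref{sec:alg}, and let $G$ be the integer bound on $g_1(A)$ from Theorem~\ref{thm:graver}.

Let $x$ be feasible and let $\theta$ be a positive integer. For each node $X$, we keep a table indexed by the integer vectors $w\in W_X$ with $\|w\|_\infty\le\Delta G$. There are at most $(2\Delta G+1)^d$ of them. The entry for $w$ is the best vector $y\in\ZZ^X$ found with $Ay=w$ such that $x+\theta y$ obeys the bounds. At a leaf, we try all values between $-G$ and $G$. At an inner node, we try all pairs of entries of the two halves.

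If $g$ is in the Graver basis, then its restriction to each node has its image in the index set of that node. So the root yields a feasible step at least as good as every feasible step $\theta g$. We do this for all powers of two $\theta\le\|u-l\|_\infty$ and take the best step.

Let $x^*$ be optimal. By the theorem of Seb\H{o}~\cite{Seb}, $x^*-x$ is a conformal sum of at most $2n$ positive integer multiples of Graver basis elements. As $f$ is separable convex, one of them gains at least $(f(x)-f(x^*))/(2n)$. Rounding its multiplier down to a power of two loses at most half of this gain. Since $f$ is integer-valued, polynomially many steps reach an optimum.

To find a feasible start, compute an integer solution $x_0$ of $Ax=b$ in polynomial time, or conclude that there is none. Enlarge the bounds to include $x_0$, and use the same procedure to minimize the $\ell_1$-distance to the original box. The minimum is zero if and only if \eqref{IP} is feasible. The total time is $(2\Delta G+1)^{O(d)}=(2\Delta)^{O(d^72^d)}$ times a polynomial.
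\end{proof}

\end{document}
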